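\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathsf D}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{A Positive Product Formula for Bessel Functions\\ of All Simply Laced Root Systems at Multiplicity $5/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every simply laced root system, the product of two Dunkl-type Bessel functions of multiplicity $k=5/6$ is an average of Bessel functions against a probability measure. This settles R\"osler's positivity conjecture in types $A$, $D$ and $E$ at a multiplicity that comes from no symmetric space. In type $A$, it shows that the $\beta$-sum of two spectra is a probability measure for $\beta=5/3$ in every size. The proof weights polynomial curves in the orbit space by the power $-1/6$ of a discriminant. This weight is locally integrable because the Cartan matrix is positive definite.
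\end{abstract}

\section{Introduction and Main Result}

Let $R$ be a root system in a Euclidean space $\mathfrak a$, with Weyl group $W$, positive roots $R_+$, closed chamber $\mathcal C$ and open chamber $\mathcal C^\circ$. We identify a root $\alpha$ with the linear form $\langle\alpha,\cdot\rangle$ and write $s_\alpha$ for its reflection. The system is \emph{simply laced} if its irreducible components have type $A$, $D$ or $E$, and we then normalize $|\alpha|^2=2$. For $k\ge0$ we set
\[
L=\sum_i\partial_i^2+2k\sum_{\alpha\in R_+}\frac{\partial_\alpha}{\alpha},
\qquad
\omega(dx)=\mathbf 1_{\mathcal C}(x)\prod_{\alpha\in R_+}\alpha(x)^{2k}\,dx .
\]

The functions studied here come from the theory of Dunkl operators \cite{Du}.

\begin{definition}[Dunkl kernel, Bessel function]
For $\lambda\in\mathfrak a_\C$, the \emph{Dunkl kernel} $E(\cdot,\lambda)$ is the unique analytic function $u$ with $u(0)=1$ and
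\[
\partial_vu(x)+k\sum_{\alpha\in R_+}\alpha(v)\frac{u(x)-u(s_\alpha x)}{\alpha(x)}=\langle v,\lambda\rangle u(x),\qquad v\in\mathfrak a .
\]
The \emph{Bessel function} of multiplicity $k$ is $J(x,\lambda)=|W|^{-1}\sum_{\sigma\in W}E(\sigma x,\lambda)$.
\end{definition}

We use the following known properties.

\begin{proposition}[\cite{Du,R98,R99}]\label{prop:bessel}
\leavevmode
\begin{enumerate}
\item[(i)] The function $J$ is entire, symmetric, and $W$-invariant in each argument. It satisfies $J(tx,\lambda)=J(x,t\lambda)$ and $LJ(\cdot,\lambda)=\langle\lambda,\lambda\rangle J(\cdot,\lambda)$. A compactly supported measure on $\mathcal C$ is determined by the integrals of the functions $J(\cdot,\lambda)$.
\item[(ii)] For $\lambda\in\mathfrak a$, the function $J(\cdot,\lambda)$ is the Laplace transform of a $W$-invariant probability measure on the ball of radius $|\lambda|$.
\item[(iii)] For suitable constants $c_t>0$, the heat kernel of $L$ with respect to $\omega$ is
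\[
h_t(x,y)=c_t\,e^{-(|x|^2+|y|^2)/4t}J(x,y/2t),
\]
and $\int h_t(x,y)J(y,\lambda)\,\omega(dy)=e^{t\langle\lambda,\lambda\rangle}J(x,\lambda)$.
\end{enumerate}
\end{proposition}

Our main result linearizes the product of two Bessel functions with a positive measure.

\begin{theorem}\label{thm:main}
Let $R$ be simply laced and $k=5/6$. For all $a,b\in\mathcal C$ there is a unique compactly supported probability measure $\mu_{a,b}$ on $\mathcal C$ such that
\begin{equation}\label{eq:product}
J(a,\lambda)J(b,\lambda)=\int_{\mathcal C}J(c,\lambda)\,\mu_{a,b}(dc),\qquad\lambda\in\mathfrak a_\C .
\end{equation}
Its support lies in the convex hull of the orbit $W(a+b)$.
\end{theorem}

For $R=A_{N-1}$ in $\R^N$ and $\beta=2k$, Eq.~\eqref{eq:product} is the definition of the $\beta$-sum of the spectra $a$ and $b$, which is a priori only a distribution \cite{GM,BCG}. The theorem therefore contains the following statement.

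\begin{corollary}
For $\beta=5/3$ and every $N$, the $\beta$-sum of any two spectra of size $N$ is a probability measure.
\end{corollary}

R\"osler \cite{R03} conjectured a positive product formula for all root systems and all nonnegative multiplicities. In type $A$ this is the positivity conjecture for $\beta$-addition, stated by Gorin and Marcus \cite[Conjecture 2.1]{GM} and by Benaych-Georges, Cuenca and Gorin \cite{BCG}. It would follow from Stanley's conjecture on Jack polynomials \cite[Conjecture 8.3]{St}. The formula is classical in rank one and elementary for $k=0$. It also holds whenever $J$ is a spherical function of a flat symmetric space \cite[Appendix]{R03}. For irreducible simply laced systems of rank at least two, this covers $k=1/2$ and $k=1$, together with $k=2$ in type $A$ and $k=4$ for $A_2$.

Beyond these cases, R\"osler proved positivity on radial test functions \cite{R03} and constructed three continuous families in type $B$ \cite{R07}. Biane, Bougerol and O'Connell \cite{BBO} treated $k=1$ for every finite Coxeter group, and Bakry and Zribi \cite{BZ} treated the compact $A_2$ model for a half-line of parameters. We know of no published proof at a positive multiplicity without a symmetric space, either for $A_{N-1}$ with arbitrary $N$ or for any of $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$. We do not prove the conjecture for general $k$: the value $5/6$ is forced by a cancellation in the proof.

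Several ingredients have precedents. Deducing a product formula from a positive kernel that commutes with $L$ is the strategy of \cite{CGL,BZ}. Speyer \cite{Sp} studied Horn's problem through hyperbolic plane curves, of which our curves are the root system analogue. The degeneration in Sec.~\ref{sec:int} is the weak coupling limit of the curves that Nekrasov and Pestun \cite{NP} attach to $ADE$ quivers. The operator in Sec.~\ref{sec:eq} is modelled on a mode of a quadratic field in a $\beta\gamma$ system \cite{MSV}. The special role of $A_2$ in Lemma~\ref{lem:identities} parallels the vanishing of the $G$-function for simply laced groups \cite{Str}. We use no results from these papers.

Sec.~\ref{sec:sing} recalls the description of the orbit space by simple singularities. The proof, in Sec.~\ref{sec:proof}, has three steps. We first attach a discriminant $\D$ to a curve in the orbit space and show that $\D^{-1/6}$ solves a second-order equation. We then show that this equation can be integrated over real curves without boundary terms. Finally, we evaluate a random curve at two nearby parameters and rescale, which gives a positive kernel commuting with $L$.

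\section{Simple singularities}\label{sec:sing}

Bessel functions factor over orthogonal sums of root systems, and they are exponentials in the directions fixed by $W$. From now on we may therefore assume that $R$ is irreducible and simply laced, of rank $n=\dim\mathfrak a$. We also fix $k=5/6$.

Choose real homogeneous generators $\pi_1=|x|^2,\pi_2,\dots,\pi_n$ of the invariant polynomials, of degrees $d_1,\dots,d_n$. The map $\pi=(\pi_1,\dots,\pi_n)$ identifies $\mathfrak a_\C/W$ with $\C^n$, and $\mathcal C$ with a closed subset of $\R^n$. Define polynomials $\Delta$, $g^{ij}$ and $\xi^j$ by
\[
\Delta\circ\pi=\prod_{\alpha\in R_+}\alpha^2,\qquad
g^{ij}\circ\pi=\langle\nabla\pi_i,\nabla\pi_j\rangle,\qquad
\xi^j\circ\pi=L\pi_j .
\]
In these coordinates $L=\sum g^{ij}\partial_i\partial_j+\sum\xi^j\partial_j$. Every smooth invariant function on $\mathfrak a$ is a smooth function of $\pi$ \cite{Sch}.

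The roots vanishing at a point $x_0\in\mathfrak a_\C$ form a simply laced system with irreducible components $R_1,\dots,R_l$, and its Weyl group is the stabilizer of $x_0$. The basic invariants of the $R_i$, together with linear coordinates on their common orthogonal complement, are thus local coordinates near $\pi(x_0)$. We call them \emph{adapted coordinates}. They are real when $x_0$ is real.

\begin{theorem}[Arnold, Brieskorn; see \cite{AGV,Sl}]\label{thm:unfolding}
There is a weighted homogeneous polynomial $F(y,p)$ on $\C^3\times\C^n$, a miniversal unfolding of the simple singularity of type $R$, with the following properties.
\begin{enumerate}
\item[(i)] The variety $\mathcal K=\{\nabla_yF=0\}$ is smooth, and is finite and flat over $\C^n$. The functions $\partial F/\partial p_j$ generate its coordinate ring as a $\C[p]$-module.
\item[(ii)] The function $F$ is a reduced equation of a smooth irreducible hypersurface $Z\subset\mathcal K$, which is the normalization of $\{\Delta=0\}$.
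\item[(iii)] The points of $Z$ over $\pi(x_0)$ correspond to the components $R_i$. At the point corresponding to $R_i$, the family $F$ is a versal unfolding of a singularity of type $R_i$.
\end{enumerate}
\end{theorem}

Let $\nu=\sum_j(\partial F/\partial p_j)\,dp_j$. By (i), this covector vanishes nowhere on $\mathcal K$. Near a nondegenerate critical point, the critical value of $F(\cdot,p)$ is a holomorphic function $f(p)$ with $df=\nu$. At a generic point of $Z$, the function $f\circ\pi$ vanishes to second order on a mirror, so $g\nu=0$ on $Z$. By (ii), there is a regular $\C^n$-valued function $X$ on $\mathcal K$ with
\begin{equation}\label{eq:X}
g\nu=FX .
\end{equation}

The \emph{log canonical threshold} $\lct_x(h)$ of a holomorphic function $h$ is the supremum of the $\sigma$ for which $|h|^{-2\sigma}$ is integrable near $x$. We record three standard facts.

\begin{lemma}\label{lem:lct}
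\leavevmode
\begin{enumerate}
\item[(i)] If $h_0$ is the top-degree part of a polynomial $h$ for some positive integer weights, then $\lct_x(h)\ge\lct_0(h_0)$ for every $x$.
\item[(ii)] If $h$ and $x$ are real and $0<\sigma<\lct_x(h)$, then $|h|^{-\sigma}$ is integrable on a real neighbourhood of $x$.
\item[(iii)] We have $\lct_x(\Delta)>1/2$ for every $x$.
\end{enumerate}
\end{lemma}

Part (i) is the semicontinuity theorem \cite{DK} applied to the weighted dilates of $h$. Part (ii) is read off a resolution of singularities defined over $\R$. Part (iii) follows by pulling back along $\pi$, whose Jacobian is proportional to $\prod_{\alpha\in R_+}\alpha$.

\section{Proof of the Main Theorem}\label{sec:proof}

Primes denote derivatives in the parameter $w$ of a curve. We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

\subsection{Three identities on the discriminant}

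Using the coordinates $p$, define a rational one-form on $Z$ by
\[
\eta=\tr(\Hess f\cdot dg)-\tfrac43\,\nu(dX)+\tfrac23\,(d\nu)(X).
\]

\begin{lemma}\label{lem:identities}
\leavevmode
\begin{enumerate}
\item[(i)] At generic points of the mirror of $\alpha\in R_+$ we have $\nu=\sigma\,d(\alpha^2)$, where
\[
\sigma^4=c_R\prod_{\beta\in R_+\setminus\{\alpha\}}\beta^{2\langle\alpha,\beta\rangle^2}
\]
and $c_R\neq0$ depends only on $F$.
\item[(ii)] At generic points of $Z$ we have $\tr(g\Hess f)+\nu(\xi)=\frac43\nu(X)$.
\item[(iii)] There is a polynomial matrix $\Lambda(p)$ such that $\eta+\nu(\Lambda\,dp)=0$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a subset of codimension two, the points of $Z$ have type $A_1$ or $A_2$. At a point of type $A_2$ there are local coordinates $q_1,\dots,q_n$ on $\C^n$ in which $F$ is equivalent to $z^3+q_1z+q_2$ plus a nondegenerate quadratic form. There $Z$ has coordinates $z,q_3,\dots,q_n$, and
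\[
q_1=-3z^2,\qquad q_2=2z^3,\qquad \nu=z\,dq_1+dq_2 .
\]

(i) The complex mirror maps to the normalization $Z$, so $\sigma=\nu(\partial_\alpha^2\pi)/8$ is a polynomial on it. It does not vanish at points of type $A_1$. Near a point of type $A_2$ with positive roots $\alpha,\beta,\gamma$, the functions $\alpha^2\beta^2\gamma^2$ and $4q_1^3+27q_2^2$ agree up to a unit. Their differentials on the mirror are $\beta^4d(\alpha^2)$ and $108z^3\nu$. Since $|z|\asymp|\beta|$, we get $|\sigma|\asymp|\beta|$. The two sides of the stated formula thus have the same divisor. The constant is independent of $\alpha$ because all roots are conjugate.

(ii) Write $f\circ\pi=\tilde\sigma\alpha^2$ near a generic point of the mirror. On the mirror,
\[
Lf=(2+4k)|\alpha|^2\sigma,\qquad
\nu(X)=|\nabla(f\circ\pi)|^2/f=4|\alpha|^2\sigma .
\]
Hence $Lf=(k+\frac12)\nu(X)=\frac43\nu(X)$.

(iii) Let $\mathcal I\subset\Omega^1_Z$ be the submodule generated by $dp_1,\dots,dp_n$. By Thm.~\ref{thm:unfolding}(i), it suffices to show that $\eta\in\mathcal I$. At a point of type $A_1$, the form $\eta$ is regular and $\mathcal I=\Omega^1_Z$.

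We next check that the class of $\eta$ modulo $\mathcal I$ can be computed in any local coordinates on $\C^n$. A change of coordinates changes the flat connection by a holomorphic tensor. The resulting change in $\eta$ is a combination of the $dp_j$ whose coefficients involve only this tensor, $\nu$, $X$, $g$, the derivatives of $g$, and the matrix $g\Hess f$. This matrix is regular on $Z$, since differentiating \eqref{eq:X} gives
\[
\sum_jg^{ij}\partial_j\partial_lf=X^i\nu_l-\sum_j(\partial_lg^{ij})\nu_j\qquad\text{on }Z .
\]

At a point of type $A_2$ we may therefore use the coordinates $q$. Modulo $\partial_3,\dots,\partial_n$, the vector fields tangent to the cusp $4q_1^3+27q_2^2=0$ are generated by
\[
V_0=2q_1\partial_1+3q_2\partial_2,\qquad V_1=3q_2\partial_1-\tfrac23q_1^2\partial_2 ,
\]
which satisfy $V_0f=3f$ and $V_1f=3zf$. For $i=1,2$, write $g\,dq_i\equiv a_iV_0+b_iV_1$ with $a_i,b_i$ holomorphic in $q$. Then $X^i=3(a_i+b_iz)$. The symmetry $g^{12}=g^{21}$ reads
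\[
3a_1q_2-\tfrac23b_1q_1^2=2a_2q_1+3b_2q_2 ,
\]
so $a_2$ and $b_2-a_1$ vanish where $q_1=q_2=0$. They are thus $O(z^2)$ on $Z$. On $Z$ we also have $\Hess f=-dq_1^2/(6z)$ and $g^{11}=-6a_1z^2+6b_1z^3$. Consequently
\[
\eta=-\frac{dg^{11}}{6z}-\frac43\,(z\,dX^1+dX^2)+\frac23X^1dz
\equiv(2-4+2)\,a_1\,dz=0\pmod{z\,\Omega^1_Z},
\]
and $z\,\Omega^1_Z\subset\mathcal I$.

It follows that $\eta$ is regular in codimension one, hence regular on the smooth variety $Z$. Its class in $\Omega^1_Z/\mathcal I$ is supported in codimension two. This quotient is the cokernel of the generically invertible square matrix $\Hess_yF$. It has projective dimension at most one, so its associated primes have codimension one. The class of $\eta$ is therefore zero.
\end{proof}

\subsection{The discriminant of a curve}

Let $p$ be a holomorphic map from a neighbourhood of a closed disc to $\C^n$, such that $\Delta\circ p$ has no zero on the boundary circle. Define
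\[
\D(p)=\prod_{(y,w)}\nu_{(y,p(w))}\big(p'(w)\big).
\]
The product runs over the solutions of $F(y,p(w))=0$, $\nabla_yF(y,p(w))=0$ with $w$ in the disc, counted with multiplicity. It is a norm from a finite flat family, so it depends holomorphically on $p$.

Suppose that the zeros $e$ of $\Delta\circ p$ are simple, which is a dense condition. Then $\D(p)=\prod_e(f\circ p)'(e)$, where $f$ is the critical value vanishing at $p(e)$. Write $p=\pi(x)$ near $e$, and let $\alpha$ be the positive root vanishing at $x(e)$. Lemma~\ref{lem:identities}(i) gives
\begin{equation}\label{eq:roots}
\D(p)^4=\prod_e\Big[c_R\,\Big(\frac{d}{dw}\alpha(x)^2\Big)^4\prod_{\beta\in R_+\setminus\{\alpha\}}\beta(x)^{2\langle\alpha,\beta\rangle^2}\Big]_{w=e}.
\end{equation}
In particular, for a disc centred on the real line, the argument of $\D$ is locally constant on real curves with $\D\neq0$.

Let $(p_u)$ be a holomorphic family of curves, with $u$ near $0$, and let $w_0$ be a zero of $\Delta\circ p_0$. Adapted coordinates at $p_0(w_0)$ give, for each component $R_i$, a family $q_u$ of germs at $w_0$ with values in the orbit space of $R_i$, such that $q_0(w_0)=0$. We call these families, for all $w_0$ and $i$, the \emph{local factors}. The \emph{rank} of a local factor is that of $R_i$. By \eqref{eq:roots},
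\begin{equation}\label{eq:factor}
\D(p_u)=(\text{holomorphic unit})\cdot\prod_{\text{local factors}}\D(q_u),
\end{equation}
since the quotient is bounded above and below.

We shall also use the following fact:
\begin{equation}\label{eq:determinacy}
\D\big(p+(\Delta\circ p)^2h\big)=\D(p)
\end{equation}
whenever $h$ is holomorphic and the two curves meet $\{\Delta=0\}$ the same number of times. For simple zeros, the two curves have the same value and velocity at each zero. The general case follows by continuity.

\subsection{A second-order equation}\label{sec:eq}

Fix $b\in\mathcal C^\circ$. Let $\mathcal W$ be the space of polynomial maps $\C\to\C^n$ of degree at most $2|R|+1$. It contains $p_b(w)=\pi(wb)$, and $\Delta\circ p_b$ is a nonzero multiple of $w^{|R|}$. Choose a ball $\mathcal U\subset\mathcal W$ centred at $p_b$ on which $\Delta\circ p$ has exactly $|R|$ zeros in $|w|\le1$, all lying in $|w|<1/2$. We compute $\D$ on the disc $|w|\le3/4$ and write $\mathcal U_\R$ for the real curves in $\mathcal U$.

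For a function $\Phi$ on $\R^n\times\R^n$, put $\Box\Phi=(L_2-L_1)\Phi$, where $L_i$ is $L$ acting on the $i$-th argument.

\begin{proposition}\label{prop:equation}
For $|\tau|<1/2$ there is a differential operator $\mathcal T_\tau$ of order at most two on $\mathcal U$, with coefficients holomorphic in $(p,\tau)$, having the following property. For real $\tau\ne0$ and every smooth $\Phi$,
\begin{equation}\label{eq:main}
\mathcal T_\tau\Big(\Phi\big(p(0),p(\tau)\big)\,|\D|^{-1/6}\Big)
=\tau\,(\Box\Phi)\big(p(0),p(\tau)\big)\,|\D|^{-1/6}
\end{equation}
on $\mathcal U_\R\setminus\{\D=0\}$.
\end{proposition}

\begin{proof}
Put $s=-1/6$ and $\theta(w)=w(w-\tau)$. For $p\in\mathcal U$ define
\[
\G(w,v)=\frac{\theta(w)g(p(w))-\theta(v)g(p(v))}{w-v}.
\]
This is a polynomial in $w$ and $v$, so it is a symmetric two-tensor on the space of polynomial curves of arbitrary degree. Summing over the critical points $y$ of $F(\cdot,p(w))$ with multiplicity, define
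\[
S(w)=\sum_y\frac{\nu(p'(w))}{F}\,X,\qquad
S_+(v)=\frac1{2\pi i}\oint_{|w|=1}\frac{\theta(w)S(w)}{w-v}\,dw\quad(|v|<1).
\]
The function $S$ is meromorphic. Its poles are zeros of $\Delta\circ p$, and its residue at a simple zero is $X$. Finally, let
\[
Y=\theta'\,\xi(p)+\theta\,\Lambda(p)p'+\tfrac13S_+ ,\qquad
\mathcal Hu=\langle\G,d^2u\rangle+du(Y).
\]
The operator $\mathcal H$ acts on functions $u$ of holomorphic curves, and we evaluate $\mathcal Hu$ at points of $\mathcal U$.

\emph{Step 1: variations of $\D$.} Let $\zeta$ be a constant covector and $\gamma$ a function holomorphic near a simple zero $e$. By \eqref{eq:X}, the variation $\delta p=\gamma\,g(p)\zeta$ gives $\delta(f\circ p)=\gamma\,\zeta(X)\,f\circ p$. It therefore fixes $e$, and
\begin{equation}\label{eq:variation}
\delta\log(f\circ p)'(e)=\gamma(e)\,\zeta(X)=\Res_{w=e}\gamma\,\zeta(S).
\end{equation}
For $v\in\{0,\tau\}$, the variation $\G(\cdot,v)\zeta$ has this form with $\gamma=\theta(w)/(w-v)$. It changes $\log\D$ by $\zeta(S_+(v))$, first when the zeros are simple and then by continuity. Moreover,
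\[
\G(0,0)=-\tau g(p(0)),\qquad\G(\tau,\tau)=\tau g(p(\tau)),\qquad\G(0,\tau)=0 .
\]
In the Leibniz rule, the cross term $2sS_+$ cancels the term $\frac13S_+$ of $Y$. Thus, with $\Phi$ evaluated at $(p(0),p(\tau))$,
\begin{equation}\label{eq:leibniz}
\mathcal H(\Phi\D^s)=\D^s\,(\tau\Box\Phi+\kappa\Phi),\qquad\kappa:=\D^{-s}\mathcal H\D^s .
\end{equation}

\emph{Step 2: $\kappa$ is holomorphic.} Since $\D^2\kappa$ is holomorphic, it suffices to exclude a pole at a generic point of $\{\D=0\}$. The triples $(p,y,w)$ with $(y,p(w))\in Z$ and $\nu(p'(w))=0$ form an irreducible variety of dimension $\dim\mathcal W-1$. Also, the jets of $p$ at two distinct parameters are independent. Outside a set of codimension two, a curve with $\D(p)=0$ therefore has one ordinary tangency with $\{\Delta=0\}$, at a generic point of that hypersurface, and its other intersections are transversal.

Let $f$ be the corresponding critical value. Along curves near the given one, put
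\[
\varphi=f\circ p,\qquad \nu(w)=df(p(w)),\qquad\Psi=\theta X,\qquad\text{so that}\quad\theta g\nu=\varphi\Psi .
\]
Let $w_0$ be the critical point of $\varphi$ near the tangency, and let $t=\varphi(w_0)$. Then $dt(\delta p)=\nu(w_0)\delta p(w_0)$ and $\D=tU$ with $U$ a unit. On $t=0$ we have $U=2\varphi''(w_0)\D_1$, where $\D_1$ is the product over the other zeros. Evaluating at $w_0$, set
\[
A=\nu(\Psi'),\qquad B=\nu'(\Psi),\qquad K=\nu(\Psi)\,\varphi'''/\varphi'' .
\]
We claim that the first of the following identities holds near $t=0$, and that the other two hold on $t=0$:
\begin{align}
\G(dt,dt)&=t\,(A-B),\label{eq:n1}\\
\langle\G,d^2t\rangle&=\tr\big(\Hess f\cdot(\theta g)'\big)-\tfrac12(A+B)-\tfrac16K,\label{eq:n2}\\
\G(dt,d\log U)&=\nu(S_+(w_0))-A-\tfrac12K.\label{eq:n3}
\end{align}
To simplify the notation, we translate the parameter so that $w_0=0$.

For \eqref{eq:n1}, note that $\G(0,0)=(\theta g)'$. Differentiating $\theta g\nu=\varphi\Psi$ at $0$ gives $(\theta g)'\nu+\theta g\nu'=t\Psi'$, and we pair this with $\nu$.

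For \eqref{eq:n2}, the second variation of a critical value is
\[
d^2t(\delta p,\delta p)=\Hess f\big(\delta p(0),\delta p(0)\big)-\big[(\nu\,\delta p)'(0)\big]^2/\varphi''(0).
\]
The pairing of $\G$ with the square in the last term is the coefficient of $wv$ in
\[
\nu(w)\G(w,v)\nu(v)=\frac{\varphi(w)\,\nu(v)\Psi(w)-\varphi(v)\,\nu(w)\Psi(v)}{w-v}.
\]
Since $\varphi=\frac12\varphi''w^2+\frac16\varphi'''w^3+\cdots$, this coefficient is $\varphi''\big(\frac12(A+B)+\frac16K\big)$.

For \eqref{eq:n3}, we differentiate $\log U$ along $\delta p=\G(\cdot,0)\nu(0)=\theta g\nu(0)/w$. This direction is tangent to $t=0$ by \eqref{eq:n1}. With $\psi(w)=\nu(0)\Psi(w)$, we have $\delta\varphi=\varphi\psi/w$. Hence $\delta w_0=-\psi(0)/2$ and
\[
\delta\log\varphi''(w_0)=\big(A+\tfrac13K\big)-\tfrac12K=A-\tfrac16K .
\]
By \eqref{eq:variation}, the variation of $\log\D_1$ is $\nu(S_+(0))$ minus the residue at $0$ of $\theta\,\nu(0)S/w$. The critical value $f$ contributes
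\[
\Res_{w=0}\frac{\psi\,\varphi'}{w\,\varphi}=2A+\tfrac13K
\]
to this residue. Any other critical value $\tilde f$ contributes a multiple of $\nu(\tilde X)$. This is zero, because $\tilde f\,\nu(\tilde X)=g(\nu,\tilde\nu)=f\,\tilde\nu(X)=0$ at $p(0)$. This proves \eqref{eq:n3}.

Up to a holomorphic function, $\kappa$ is $s/t$ times
\[
(s-1)\frac{\G(dt,dt)}t+\langle\G,d^2t\rangle+2s\,\G(dt,d\log U)+\nu(Y(w_0)).
\]
On $t=0$, the coefficient of $K$ in this expression is $-\frac16-s=0$, and the terms in $S_+$ cancel. What remains is
\begin{align*}
&\tr\big(\Hess f\cdot(\theta g)'\big)-\tfrac43A+\tfrac23B+\theta'\nu(\xi)+\theta\,\nu(\Lambda p')\\
&\qquad=\theta'\Big[\tr(g\Hess f)+\nu(\xi)-\tfrac43\nu(X)\Big]+\theta\Big[\eta(p')+\nu(\Lambda p')\Big].
\end{align*}
Here $p'(w_0)$ is tangent to $Z$, so both brackets vanish by Lemma~\ref{lem:identities}. Thus $\kappa$ is holomorphic.

\emph{Step 3: restriction to $\mathcal W$.} For a holomorphic curve $p$ close to $\mathcal U$, let $\Delta_p$ be the monic polynomial whose zeros are those of $\Delta\circ p$ in the disc. Let $\varrho(p)\in\mathcal W$ be the remainder of $p$ modulo $\theta\Delta_p^2$. The map $\varrho$ is holomorphic in $(p,\tau)$, preserves real curves for real $\tau$, and is the identity on $\mathcal U$. By \eqref{eq:determinacy}, it preserves $\D$, $p(0)$ and $p(\tau)$. The chain rule shows that
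\[
\mathcal T_\tau u:=\mathcal H(u\circ\varrho)-\kappa u
\]
is an operator on $\mathcal U$ of the required kind, and \eqref{eq:leibniz} gives \eqref{eq:main}.
\end{proof}

\subsection{Integrability}\label{sec:int}

Let $q_u$ be a holomorphic family of germs at $w=0$ with values in the orbit space of an irreducible simply laced system of rank $r$. Suppose that $q_0(0)=0$ and that $\Delta\circ q_0$ vanishes to finite order $\ell$. We call the family \emph{full} if $u\mapsto q_u\bmod w^{2\ell}$ is a submersion. Let $\mathbb K=\C$, or $\mathbb K=\R$ if the family is real, and write $\|\cdot\|=|\cdot|^{\dim_\R\mathbb K}$.

\begin{proposition}\label{prop:int}
Let $(q_u)$ be a full family.
\begin{enumerate}
\item[(i)] There is $\gamma>5r/6$ such that the integrals
\[
\int\|\D(q_u)\|^{-1/6}\,\|q_u(w)\|^{-\gamma}\,du ,
\]
taken over the $\mathbb K$-points of a small neighbourhood of $u=0$, are bounded for $w\in\mathbb K$ near $0$.
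\item[(ii)] If $r\le2$, then $\lct_0\D(q_u)>1/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: changing the family.} Let $\Delta_u$ be the Weierstrass polynomial of $\Delta\circ q_u$, and write $q_u=\bar q_u+\Delta_u^2h_u$ with $\deg\bar q_u<2\ell$. Since $|\Delta_u|\le C|q_u|$, we have $|\bar q_u(w)|\asymp|q_u(w)|$ near $(u,w)=(0,0)$. Also $\Delta\circ\bar q_u$ is a unit multiple of $\Delta_u$, so $\D(\bar q_u)=\D(q_u)$ by \eqref{eq:determinacy}. At $u=0$,
\[
\delta\bar q\equiv\delta q-2w^\ell\,\delta\Delta\,h_0\pmod{w^{2\ell}},
\]
and $\delta\Delta$ depends only on $\delta q\bmod w^\ell$. Hence $u\mapsto\bar q_u$ is a submersion. Both assertions therefore depend only on $q_0\bmod w^{2\ell}$, and we may prove them for any full family with this jet.

\emph{Step 2: curves in the orbit space of a torus.} Let $\alpha_i$ be the simple roots and $\varpi_i$ the fundamental weights, and write $i\sim j$ for adjacency in the Dynkin diagram. Let $T$ be the complex torus whose characters are the weights. The orbit sums $z_i=\sum_{\mu\in W\varpi_i}e^\mu$ identify $T/W$ with $\C^r$. The stabilizer of a point of $T$ is the Weyl group of the simply laced system $\{\beta:e^\beta=1\}$. Near the image $z^0$ of the identity, the exponential map identifies $T/W$ with $\mathfrak a_\C/W$, compatibly with real structures.

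Choose integers $n_i\ge2\ell$ with $2n_i>\sum_{j\sim i}n_j$. Consider all curves $z(w)$ in $T/W$ for which $z_i(w)$ is a monic polynomial of degree $n_i$. Near a suitable member, they form a full family with the prescribed jet. Put $\hat\beta=e^\beta-2+e^{-\beta}$. The invariant $\prod_{\beta>0}\hat\beta$ equals $\prod z_i^2$ plus monomials that are lower in the dominance order. By the choice of the $n_i$, its restriction to each curve is monic of degree $2\sum n_i$. When its zeros $e$ are simple, define, in analogy with \eqref{eq:roots},
\[
\mathcal P(z)=\prod_e\Big[\Big(\frac{d\hat\alpha}{dw}\Big)^4\prod_{\beta>0,\ \beta\ne\alpha}\hat\beta^{\langle\alpha,\beta\rangle^2}\Big]_{w=e},
\]
where $\alpha$ is the positive root with $\hat\alpha=0$ at $w=e$. This is a real rational function of the coefficients. By \eqref{eq:roots}, it is locally a unit times the product of $\D^4$ over the local factors. It is therefore a polynomial.

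\emph{Step 3: the leading term.} Give the coefficient of $w^l$ in $z_i$ the weight $n_i-l$. We claim that the top-degree part of $\mathcal P$ is a nonzero multiple of $\mathcal P_0^4$, where
\begin{equation}\label{eq:top}
\mathcal P_0=\prod_i\disc(z_i)^2\prod_{i<j,\ i\sim j}\Res(z_i,z_j).
\end{equation}
Take a curve for which all the roots of all the $z_i$ are distinct, multiply these roots by $\rho$, and let $\rho\to\infty$. Fix $i$, and consider the part of $T$ where $|e^{\alpha_i}|\asymp1$ and $|e^{\varpi_j}|\asymp\rho^{n_j}$ for $j\neq i$. There $|e^\beta|\ge c\rho$ for every positive root $\beta\ne\alpha_i$. Since $2\varpi_i-\alpha_i=\sum_{j\sim i}\varpi_j$, it follows that
\[
z_j=e^{\varpi_j}\big(1+O(\rho^{-1})\big)\quad(j\ne i),\qquad
z_i\prod_{j\sim i}z_j^{-1/2}=e^{\alpha_i/2}+e^{-\alpha_i/2}+O(\rho^{-1}).
\]
These holomorphic estimates can be differentiated and inverted. Near each root $x$ of $z_i$ there are thus two zeros $e$, at which $e^{\alpha_i/2}+e^{-\alpha_i/2}=\pm2$. This accounts for all $2\sum n_i$ zeros. Each of the two contributes
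\[
(256+o(1))\,z_i'(x)^4\prod_{j\sim i}z_j(x)^{-2}\prod_{j\ne i}z_j(x)^{c_{ij}},
\qquad c_{ij}=\sum_{\beta>0,\ \beta\neq\alpha_i}\beta_i^2\beta_j ,
\]
where $\beta_i=\langle\beta,\alpha_i\rangle$. Here we used $c_{ii}=0$, which holds because $s_{\alpha_i}$ permutes the roots in the sum.

To compute $c_{ij}+c_{ji}$, first consider the positive roots outside the span of $\alpha_i,\alpha_j$. They are permuted by both simple reflections, and they contribute $\sum\beta_i\beta_j(\beta_i+\beta_j)$. This sum vanishes. Indeed, if $i\sim j$ the summand is odd under $s_{\alpha_i}$, and otherwise each of its two monomials is odd under one of the reflections. The roots inside the span contribute $3+3$ if $i\sim j$, and $0$ otherwise. The exponent of $\disc(z_i)$ in the asymptotics of $\mathcal P$ is therefore $8$. The exponent of $\Res(z_i,z_j)$ is $2\cdot6-8=4$ if $i\sim j$, and $0$ otherwise. This proves the claim.

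\emph{Step 4: proof of (i).} We show that $\mathcal F_0=\mathcal P_0\prod_iz_i(0)^5$ has $\lct_0(\mathcal F_0)>1/6$. In terms of the roots of the $z_i$, the volume element acquires the factor $\prod|\disc z_i|$. The integral of $|\mathcal F_0|^{-2\sigma}$ then becomes the integral of a product of powers of distances between the roots and the point $0$. After blowing up the diagonals, it converges locally if it converges under the scaling of each cluster of points.

Suppose that a cluster contains $m_i$ roots of $z_i$. Put
\[
|m|=\sum m_i,\qquad Q(m)=\sum_im_i^2-\sum_{i<j,\ i\sim j}m_im_j .
\]
For a cluster with $|m|\ge2$ that does not contain the point $0$, the condition at $\sigma=1/6$ is that
\[
|m|-1+(1-4\sigma)\sum_i\binom{m_i}2-\sigma\sum_{i<j,\ i\sim j}m_im_j=\frac{Q(m)+5|m|-6}6
\]
be positive. For a cluster containing $0$, with $|m|\ge1$, we add $1-5\sigma|m|$ and obtain $Q(m)/6$. The form $2Q$ is that of the Cartan matrix, so it is positive definite. All these finitely many inequalities are thus strict, and they persist for $\sigma$ slightly larger than $1/6$.

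By Step 3, a nonzero multiple of $\mathcal F_0^4$ is the top-degree part of
\[
\mathcal F=\mathcal P\prod_i\big(z_i(0)-z_i^0\big)^{20}.
\]
By Lemma~\ref{lem:lct}, $\|\mathcal F\|^{-\sigma/4}$ is locally integrable over $\mathbb K$ for some $\sigma>1/6$. Since $|\mathcal F|\le C|\D(q_u)|^4|q_u(0)|^{20r}$, this gives (i) at $w=0$ with $\gamma=5r\sigma$. Translations of $w$ preserve both $\mathcal P$ and Lebesgue measure, so the bound is uniform in $w$.

\emph{Step 5: proof of (ii).} For $r=1$, the function $\D$ is a unit times the discriminant of a general monic polynomial, and Lemma~\ref{lem:lct}(iii) applies. For $r=2$, use the unfolding $z^3+q_1z+q_2$. Take the family with $\deg q_1<l$ and $q_2$ monic of degree $3l$, where $l\ge2\ell$. The discriminant $\D$, taken over the whole plane, is a polynomial. It is homogeneous when the coefficients of $w^j$ in $q_1$ and $q_2$ have weights $2l-j$ and $3l-j$. For the weights $l-j$ and $3l-j$, its top-degree part is therefore $\D(0,q_2)=\disc(q_2)^2$. We conclude by Lemma~\ref{lem:lct}(i) and (iii).
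\end{proof}

\subsection{Absence of boundary terms}

Define
\[
\Omega=\{p\in\mathcal U_\R:\ p([-1,1])\subset\pi(\mathcal C^\circ)\},\qquad
\mathsf m=\mathbf 1_\Omega\,|\D|^{-1/6}.
\]

\begin{proposition}\label{prop:boundary}
The function $\mathsf m$ is locally integrable on $\mathcal U_\R$. Eq.~\eqref{eq:main} holds on $\mathcal U_\R$ in the sense of distributions when $|\D|^{-1/6}$ is replaced by $\mathsf m$.
\end{proposition}

\begin{proof}
We work near a curve $p_0\in\overline\Omega\cap\mathcal U$. Let $q$ be a local factor of $p_0$ at a real zero $w_0$. For real $w$, the components of $q(w)$ are the invariants of a real vector. The quadratic invariant is then nonnegative, hence $O((w-w_0)^2)$. It follows that
\begin{equation}\label{eq:real}
\text{each component of $q$ of degree $d$ is }O\big((w-w_0)^d\big).
\end{equation}
In particular $q'(w_0)=0$ and $\D(p_0)=0$. Hence $\mathbf 1_\Omega$ is locally constant on $\{\D\ne0\}$.

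By Hermite interpolation, the jets of $p\in\mathcal W$ at the zeros of $\Delta\circ p_0$ in the disc, to twice their multiplicities, are independent. The local factors are therefore full. Moreover, their remainders $\bar q$ at the real zeros and at the zeros in the upper half-plane jointly define a submersion on $\mathcal U_\R$. By \eqref{eq:factor} and Fubini's theorem, we may estimate integrals of $\mathsf m$ one factor at a time, with $\mathbb K=\R$ at real zeros and $\mathbb K=\C$ at conjugate pairs. Prop.~\ref{prop:int}(i) gives $\mathsf m\in L^1_{\rm loc}$.

For fixed $\Phi$ and $\tau$, the difference of the two sides of \eqref{eq:main} has the form $\mathcal A\mathsf m$, where $\mathcal A$ has order at most two and smooth coefficients. This distribution is supported in $\overline\Omega\cap\{\D=0\}$. We remove its support in stages, using the following principle.
\begin{quote}
If $\mathcal A\mathsf m$ is locally supported in a closed set whose $\varepsilon$-neighbourhood has $\mathsf m$-mass $o(\varepsilon^2)$, then it vanishes there.
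\end{quote}
To prove it, multiply a test function by a cutoff that equals $1$ near the set, is supported in its $\varepsilon$-neighbourhood, and has second derivatives $O(\varepsilon^{-2})$.

We begin on the open set where all local factors have rank at most two. There the singularities of the hypersurface $F(y,p(w))=0$ are stably equivalent to those of plane curves $z^2=q(w)$ or $z^3+q_1(w)z+q_2(w)=0$. Their Tjurina algebras are annihilated by $\Delta\circ p$, so $\mathcal W$ deforms them versally and independently. The function $\D$ is a reduced equation of the resulting discriminant. Let $\mu$ be the total Milnor number. By the classification of singularities \cite{AGV}, those with Milnor number at most $5$ are simple, and $\{\mu\ge j\}$ has codimension at least $j$ for $j\le6$.

\emph{Stage 1: $\mu\le2$.} A single cusp would lie at a real $w_0$. This is impossible on $\overline\Omega$: there a factor of rank one vanishes to even order, and a factor of rank two gives a triple point by \eqref{eq:real}. So there are only nodes. In local coordinates, $|\D|$ is a smooth positive multiple of $|t_1|$, $|t_1t_2|$ or $t_1^2+t_2^2$. The distributions $\mathsf m_s=\mathbf 1_\Omega|\D|^s$ thus continue meromorphically in $s$, with poles only at negative integers. For large $\operatorname{Re}s$, Prop.~\ref{prop:equation} gives
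\[
\mathcal A\mathsf m_s=(s+\tfrac16)\,h_s\,\mathsf m_{s-2},
\]
with $h_s$ smooth and polynomial in $s$. Continuation to $s=-1/6$ gives $\mathcal A\mathsf m=0$.

\emph{Stage 2: $\mu\le5$.} All singularities are simple. By Thm.~\ref{thm:unfolding} and Lemma~\ref{lem:lct}, we have $\mathsf m\in L^P_{\rm loc}$ for some $P>3$. The remaining support lies in an analytic set of codimension at least three. By H\"older's inequality, its $\varepsilon$-neighbourhood has mass $O(\varepsilon^{3(1-1/P)})=o(\varepsilon^2)$.

\emph{Stage 3: ranks at most two.} By Prop.~\ref{prop:int}(ii), we have $\mathsf m\in L^P_{\rm loc}$ for some $P>3/2$. The remaining support lies in an analytic set of codimension at least six, and $6(1-1/P)>2$.

\emph{Stage 4: higher ranks.} Let $r\ge3$, and suppose that $\mathcal A\mathsf m=0$ wherever all ranks are less than $r$. We work on the open set where all ranks are at most $r$.

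First suppose that $p_0$ has no factor of rank $r$ at a real zero. Near $p_0$, the support consists of curves for which one of the factors $q$ of rank $r$ vanishes at some non-real parameter. Its $\varepsilon$-neighbourhood is covered by $O(\varepsilon^{-2})$ sets of the form $\{|q(w)|\le C\varepsilon\}$ with $w$ fixed. By Prop.~\ref{prop:int}(i), it has mass $O(\varepsilon^{2\gamma-2})$, and $\gamma>5r/6\ge5/2$.

The remaining support consists of curves in $\overline\Omega$ for which a factor $q$ of rank $r$ vanishes at a real parameter. By \eqref{eq:real}, the derivative $q'$ vanishes there too. A real grid of mesh $\sqrt\varepsilon$ therefore suffices, and the $\varepsilon$-neighbourhood is covered by $O(\varepsilon^{-1/2})$ sets $\{|q(w)|\le C\varepsilon\}$. Its mass is $O(\varepsilon^{\gamma-1/2})=o(\varepsilon^2)$. This completes the induction.
\end{proof}

\subsection{Positive kernels that commute with $L$}

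From now on we identify $\mathcal C$ with $\pi(\mathcal C)$.

\begin{lemma}\label{lem:kernel}
Let $M\ne0$ be a positive measure on pairs $(a,c)\in\mathcal C\times\mathcal C$. Suppose that $|c-a|$ is bounded on its support, that $M\{|a|\le u\}$ grows at most polynomially in $u$, and that $\int\Box\Phi\,dM=0$ for all $\Phi\in C_c^\infty(\R^n\times\R^n)$. Then there are probability measures $\mu_a$, $a\in\mathcal C$, with $\{a\}\times\operatorname{supp}\mu_a\subset\operatorname{supp}M$ and
\[
\int J(c,\lambda)\,\mu_a(dc)=J(a,\lambda)\int J(c,\lambda)\,\mu_0(dc),\qquad\lambda\in\mathfrak a_\C .
\]
\end{lemma}

\begin{proof}
For $\lambda\in\mathfrak a$, let $M_\lambda$ be the first marginal of $J(c,\lambda)M$. The hypothesis gives $\int L\phi\,dM_\lambda=|\lambda|^2\int\phi\,dM_\lambda$ for every invariant $\phi\in C_c^\infty(\mathfrak a)$. The measure $M_\lambda$ grows at most exponentially. By Prop.~\ref{prop:bessel}, the function $e^{tL}\phi$ and its derivatives have Gaussian decay, locally uniformly in $t\ge0$. Radial cutoffs therefore extend the identity to $e^{tL}\phi$, and
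\[
\int e^{tL}\phi\,dM_\lambda=e^{t|\lambda|^2}\int\phi\,dM_\lambda .
\]
Hence $M_\lambda=u_\lambda\omega$, where $u_\lambda$ is continuous and positive and satisfies
\begin{equation}\label{eq:mean}
u_\lambda(x)=e^{-t|\lambda|^2}\int h_t(x,y)u_\lambda(y)\,\omega(dy),\qquad t>0 .
\end{equation}

The measure in Prop.~\ref{prop:bessel}(ii) has mean zero, so $J\ge1$ by Jensen's inequality. Thus $h_t(x,y)\ge e^{-|x|^2/4t}h_t(0,y)$. Letting $t\to\infty$ in \eqref{eq:mean} gives $u_0(x)\ge u_0(0)$, and \eqref{eq:mean} at $x=0$ then forces equality. We normalize $M$ so that $u_0=1$.

Prop.~\ref{prop:bessel}(ii) also gives $J(c,\lambda)\le e^{|\lambda||c-a|}J(a,\lambda)$, so $v=u_\lambda/J(\cdot,\lambda)$ is bounded. By \eqref{eq:mean}, $v(x)$ is the mean of $v$ under the probability measure
\[
P_t(x,dy)=e^{-t|\lambda|^2}\frac{J(y,\lambda)}{J(x,\lambda)}\,h_t(x,y)\,\omega(dy).
\]
We may take $\lambda\in\mathcal C$. Under $P_t(0,\cdot)$, the vector $y/2t$ has law $h_{1/4t}(\lambda,\cdot)\,\omega$, which tends to $\delta_\lambda$ as $t\to\infty$. Consequently
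\[
\frac{dP_t(x,\cdot)}{dP_t(0,\cdot)}=e^{-|x|^2/4t}\,\frac{J(x,y/2t)}{J(x,\lambda)}
\]
tends to $1$ in probability. It has mean one, so it also tends to $1$ in $L^1$. Thus $v$ is a constant $v_\lambda$.

Disintegrate $M=\omega(da)\mu_a(dc)$. For almost every $a$, the support condition holds and $\int J(c,\lambda)\mu_a(dc)=v_\lambda J(a,\lambda)$ for all $\lambda$ in a countable dense subset of $\mathfrak a$. Weak limits provide such a measure for every $a\in\mathcal C$. The case $a=0$ identifies $v_\lambda$, and the identity extends to $\mathfrak a_\C$ by analyticity.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}

Let $b\in\mathcal C^\circ$ as above. For $p\in\Omega$ and $w\in[-1,1]$, write $p(w)=\pi(x(w))$ with $x(w)\in\mathcal C$.

\emph{Step 1: a lower bound on the mass.} View $\mathfrak a$ as a Cartan subalgebra of the compact Lie algebra of type $R$, and extend $\pi$ to that algebra by invariance. The non-regular elements form a cone of codimension three, so some line $\mathsf A+\R b$ avoids them. For small $t>0$, the curve $w\mapsto\pi(t\mathsf A+wb)$ lies in $\Omega$. Hence $p_b\in\overline\Omega$. The set $\Omega$ is open and semialgebraic. By curve selection and the \L ojasiewicz inequality, for small $\tau$ it contains a ball whose radius is a fixed power of $\tau$ and which lies within distance $\tau^2$ of $p_b$. On this ball $|x(0)|^2=p_1(0)\le\tau^2$.

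Fix a small $\delta>0$. Choose a smooth $\chi_0$ with values in $[0,1]$, equal to $1$ near $p_b$ and supported within distance $\delta$ of $p_b$. For an integer $j>2$, set
\[
\chi=\chi_0^{\,j},\qquad I(\tau)=\int_{|x(0)|\le\tau}\chi\,\mathsf m\,dp .
\]
The function $I$ is continuous and bounded. Since $\mathsf m$ is bounded below on $\Omega$ near $p_b$, we have $I(\tau)\ge c\tau^E$ for small $\tau$, with $E>0$ independent of $j$. We fix $j>2E$. The quotient $I(\tau)/\tau^{E+1}$ tends to $\infty$ at $0$ and to $0$ at $\infty$. Its successive maxima give a sequence $\tau\to0$ along which
\begin{equation}\label{eq:doubling}
I(u\tau)\le u^{E+1}I(\tau)\qquad\text{for all }u\ge1 .
\end{equation}

\emph{Step 2: the limit measure.} Let $M_\tau$ be the image of $\chi\,\mathsf m\,dp/I(\tau)$ under
\[
p\longmapsto\big(x(0)/\tau,\ x(\tau)/\tau\big).
\]
On $\Omega\cap\operatorname{supp}\chi$, the function $p_1=|x|^2$ is nonnegative on $[-1,1]$ and has bounded $C^2$ norm. Its square root is therefore uniformly Lipschitz on $[-\frac12,\frac12]$, so
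\begin{equation}\label{eq:lip}
|x(w)|\le|x(0)|+C|w|,\qquad|w|\le\tfrac12 .
\end{equation}
By \eqref{eq:doubling}, a subsequence of $M_\tau$ converges vaguely to a measure $M$ of polynomial growth. This measure is nonzero, because by \eqref{eq:lip} the unit mass of $M_\tau$ on $\{|a|\le1\}$ stays in a compact set.

Let $\Phi\in C_c^\infty$ vanish for $|a|>u$, where $u\ge1$, and put $\Phi_\tau(a,c)=\Phi(a/\tau,c/\tau)$. Then $\Box\Phi_\tau=\tau^{-2}(\Box\Phi)_\tau$. Prop.~\ref{prop:boundary}, tested against $\chi$, gives
\[
I(\tau)\int\Box\Phi\,dM_\tau=\tau\int(\mathcal T_\tau^*\chi)\,\Phi_\tau\,\mathsf m\,dp .
\]
The coefficients of $\mathcal T_\tau^*$ are bounded on $\operatorname{supp}\chi$, uniformly for small $\tau$. Hence $|\mathcal T_\tau^*\chi|\le C\chi^{1-2/j}$. H\"older's inequality and \eqref{eq:doubling} yield
\[
\Big|\int\Box\Phi\,dM_\tau\Big|\le C\tau\,\frac{I(u\tau)^{1-2/j}}{I(\tau)}\le C'\tau^{1-2E/j}\longrightarrow0 .
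\]
Therefore $\int\Box\Phi\,dM=0$.

\emph{Step 3: the support.} Let $(a,c)\in\operatorname{supp}M$. It is a limit of pairs $(x(0)/\tau,x(\tau)/\tau)$ coming from curves $p\in\Omega\cap\operatorname{supp}\chi$. By \eqref{eq:lip}, the polynomials $\tau^{-d_i}p_i(\tau w)$ are bounded by $C(1+|w|)^{d_i}$ for real $|w|\le1/2\tau$. A subsequence converges to polynomials $\tilde p_i$ of degree at most $d_i$, with $\tilde p(\R)\subset\pi(\mathcal C)$. Their homogenizations have the form
\[
s^{d_i}\tilde p_i(t/s)=\pi_i(\tilde x(s,t)),\qquad\tilde x:\R^2\to\mathcal C .
\]
We have $\tilde x(1,0)=a$ and $\tilde x(1,1)=c$. The rescaling does not change the coefficient of $w^{d_i}$ in $p_i$, so $\tilde b=\tilde x(0,1)$ satisfies $|\pi(\tilde b)-\pi(b)|\le\delta$.

For $v\in\mathcal C$, the product $\prod_{\sigma\in W}(z-\langle\sigma v,\tilde x(s,t)\rangle)$ is a homogeneous polynomial in $(z,s,t)$ with only real roots in $z$. By G\aa rding's theorem \cite{Ga}, its largest root $\langle v,\tilde x(s,t)\rangle$ is a sublinear function of $(s,t)$. Since $|\tilde x(-s,-t)|=|\tilde x(s,t)|$, this gives
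\begin{equation}\label{eq:support}
\langle v,c\rangle\le\langle v,a+\tilde b\rangle,\qquad
|\langle v,c-a\rangle|\le|v||\tilde b|,\qquad
|\langle v,c-\tilde b\rangle|\le|v||a| .
\end{equation}

\emph{Step 4: conclusion.} By the second inequality in \eqref{eq:support}, $|c-a|$ is bounded on $\operatorname{supp}M$. Lemma~\ref{lem:kernel} thus provides probability measures $\mu_a^\delta$ with
\[
\int J(c,\lambda)\,\mu_a^\delta(dc)=J(a,\lambda)\int J(c,\lambda)\,\mu_0^\delta(dc).
\]
By the third inequality, $\mu_0^\delta$ is supported in $\{|\pi(c)-\pi(b)|\le\delta\}$, so it tends to the point mass at $b$ as $\delta\to0$. For fixed $a$, the measures $\mu_a^\delta$ have uniformly bounded supports. Any weak limit point $\mu_{a,b}$ satisfies \eqref{eq:product}. By the first inequality, its support consists of points $c\in\mathcal C$ with $\langle v,c\rangle\le\langle v,a+b\rangle$ for all $v\in\mathcal C$. These points lie in the convex hull of $W(a+b)$.

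One more weak limit covers the case where $b$ lies on a wall of $\mathcal C$. Uniqueness follows from Prop.~\ref{prop:bessel}(i). \qed

\end{document}
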